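\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,vmargin=3cm,inner=3cm,outer=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Computational mixing of the transvection walk]{Computational mixing and linear statistics of the transvection walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how soon a product of random elementary row operations over~$\Z_2$ looks uniform to a limited observer. Assuming that the planted XOR problem is hard, we prove that for~$\kappa<1/2$ the first~$k\leq n^\kappa$ columns fool all polynomial-time tests after $(2+4\kappa+\varepsilon)n\log n$ steps, although mixing in total variation takes~$\Omega(nk/\log n)$ steps. For $16\log n\leq k\leq n^{o(1)}$, this gives a computational cutoff at time~$2n\log n$. Without any assumption, we prove that every family of~$d$ linear functionals of the matrix mixes in $(n+d)\log^{O(1)}n$ steps, which is optimal up to the logarithmic factor.
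\end{abstract}

\maketitle

\section{Setting and main results}

Let~$(X_t)$ be the transvection walk on~$\Omega=\mathrm{SL}_n(\Z_2)$. Each step draws a \emph{target}~$i$ and a \emph{source}~$j\neq i$ uniformly, and adds row~$j$ to row~$i$. The walk converges to the uniform law~$\pi$ on~$\Omega$, and Ben-Hamou~\cite{BH} proved that its mixing time is~$O(n^2\log n)$. Motivated by an authentication protocol of Sotiraki~\cite{So}, she asked for its \emph{computational} mixing time, for which only polynomial-time tests are allowed.

Write~$X_t^{(k)}$ for the first~$k$ columns of~$X_t$. They form a Markov chain. Given sequences~$k=k(n)$ and~$t=t(n)$, we say that~$X_t^{(k)}$ is \emph{computationally mixed} if
\[
\max_{x\in\Omega}\,\left|\E_x\big[f_n(X_t^{(k)})\big]-\E_\pi\big[f_n(X^{(k)})\big]\right|\;\longrightarrow\;0
\]
for every sequence~$(f_n)$ of Boolean circuits of polynomial size. There are at most~$n^{2t}$ trajectories, so the total variation distance of~$X_t^{(k)}$ to equilibrium is~$1-o(1)$ as long as
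\begin{equation}\label{eq:count}
t\;\leq\;\frac{nk}{3\log_2 n}\,.
\end{equation}
Computational mixing at such a time implies~$\mathrm P\neq\mathrm{NP}$, so we work under a hardness assumption. The one we use makes no reference to the walk.

In the \emph{planted XOR problem}, one is given a uniform~$M\times\lceil M^\theta\rceil$ binary matrix~$A$ and a row vector~$y$. One must decide whether~$y$ is the sum of a uniformly chosen set of~$w$ rows of~$A$, or is uniform and independent of~$A$.

\medskip
\noindent\textbf{Hypothesis (H).} \emph{For all~$\theta\in(0,1)$ and~$c>0$, there is an integer~$w$ such that, for all large~$M$, no circuit of size~$M^c$ distinguishes the two cases with advantage~$M^{-c}$.}

\begin{theorem}\label{thm:comp}
Fix~$\varepsilon>0$.
\begin{enumerate}
\item[(i)] Assume~\textup{(H)}. If~$k\leq n^{\kappa+o(1)}$ with~$0\leq\kappa<1/2$, then~$X_t^{(k)}$ is computationally mixed for
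\[
t\;\geq\;(2+4\kappa+\varepsilon)\,n\log n\,.
\]
\item[(ii)] If~$k\geq16\log n$ and~$t\leq(2-\varepsilon)n\log n$, then a linear-time test distinguishes~$X_t^{(k)}$, started from the identity, from equilibrium with advantage~$1-o(1)$.
\end{enumerate}
\end{theorem}

Under~(H), the computational mixing time is therefore of order~$n\log n$ throughout the range $16\log n\leq k\leq n^{1/2-\varepsilon}$. When moreover~$k=n^{o(1)}$, there is a computational cutoff at~$2n\log n$. For~$k\geq\log^3n$, total variation does not see this transition, by~\eqref{eq:count}.

In Sotiraki's protocol, the public key is the matrix and the secret key is the trajectory, with which one can multiply the matrix by a challenge vector in~$t$ operations. Theorem~\ref{thm:comp} gives a polynomial gap between honest and dishonest provers for challenges of length~$k$.

\begin{corollary}\label{cor:protocol}
Assume~\textup{(H)}. Let~$k=\lfloor n^\kappa\rfloor$ with~$0<\kappa<1/2$, and~$t=\lceil4n\log n\rceil$. A polynomial-time algorithm given~$X_t^{(k)}$ has probability~$o(1)$ of producing a circuit with at most~$nk/(10\log_2n)$ binary gates that computes~$x\mapsto X_t^{(k)}x$ on nine tenths of the inputs.
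\end{corollary}

Our second theorem is unconditional and concerns the whole matrix. The observer now has unlimited computing power, but sees only~$d$ linear functionals chosen in advance, for instance~$d$ entries.

\begin{theorem}\label{thm:linear}
There are absolute constants~$C,c>0$ such that the following holds for large~$n$. For every linear surjection~$\Lambda\colon\Z_2^{n\times n}\to\Z_2^d$, every starting state, and every
\[
t\;\geq\;(n+d)\log^Cn\,,
\]
the law of~$\Lambda(X_t)$ is within total variation distance~$e^{-c\log^2n}$ of the image of~$\pi$ under~$\Lambda$. If~$d\leq n^2/\log^Cn$, it is also within this distance of the uniform law on~$\Z_2^d$.
\end{theorem}

This is optimal up to the logarithmic factor. Counting trajectories shows that every~$\Lambda$ needs~$\Omega(d/\log n)$ steps, and a single entry needs~$\Omega(n)$.

Together, the two proofs separate computational from statistical mixing for all exponents~$0<\kappa<1$, under a stronger hypothesis. Let~(H$^+$) be the version of~(H) with preprocessing, in which the circuit also receives~$M^c$ bits of advice depending arbitrarily on~$A$ alone.

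\begin{corollary}\label{cor:wide}
Assume~\textup{(H$^+$)}, and fix~$0<\kappa<1$ and~$\varepsilon>0$. If~$k\leq n^\kappa$, then~$X_t^{(k)}$ is computationally mixed for~$t\geq n^{\max(1,2\kappa)+\varepsilon}$.
\end{corollary}

The computational mixing time of the full matrix, $k=n$, remains open.

For Theorem~\ref{thm:comp}, the starting point is that a row which receives~$w$ additions before being used has received a planted XOR. We show that the rows it draws from can be made exactly uniform by solving a linear system, so that this sum can be replaced by fresh noise. We then bound the time such noise takes to fill the matrix. For Theorem~\ref{thm:linear}, the difficulty is that~$\Lambda(X_t)$ is not a Markov chain, and that the effect of changing a few steps is correlated with the value being changed. An entropy inequality, Lemma~\ref{lem:decouple}, handles arbitrary correlations of this kind.

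\section{Related work}

The walk goes back to Diaconis and Saloff-Coste~\cite{DSC1}. Kassabov's work~\cite{Ka} bounds its relaxation time by~$O(n)$, and Ben-Hamou~\cite{BH} proved that total variation distance~$\varepsilon$ is reached in $O(n^2\log n+n\log(1/\varepsilon))$ steps. See~\cite{BHO} for~$\mathrm{SL}_n(\Z_p)$. For fixed~$k$, the chain~$X_t^{(k)}$ has cutoff at~$\frac32n\log n$~\cite{BHP,PTZ}. Pillai and Smith~\cite{PS} showed that its lazy version mixes in~$O(nk\log n)$ steps for every~$k$. Applied to~$d$ arbitrary entries, this gives only~$O(n\min(n,d)\log n)$.

The work closest to Theorem~\ref{thm:linear} is that of Braverman, Jain and Newman~\cite{BJN}. Using the Lang--Weil estimate, they proved that any~$d$ entries mix in $O(d+n\log(n/\varepsilon))$ steps over fields of size at least~$(5000n)^{6n^2}$. The first part of their Conjecture~1.3 predicts the bound $O(d/\log n+n\log(n/\varepsilon))$ for the lazy walk over~$\Z_2$. Theorem~\ref{thm:linear} proves this up to logarithmic factors for polynomially small~$\varepsilon$, and for arbitrary linear functionals.

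Pseudorandom matrices with a fast secret multiplication algorithm were constructed from learning parity with noise in~\cite{BN,VZ}, by recursions designed for that purpose. For the transvection walk and for Kac's walk, pseudorandomness has been conjectured~\cite{So,VZ,BJN} and proved against restricted tests~\cite{PSV,BJN}. We know of no earlier reduction for either walk from an independently studied problem.

The planted XOR problem is the sparse regime of the XOR problem studied in~\cite{ASSVV}. A version with~$w$ of order~$\log M$ is assumed in~\cite{ChG}; hypothesis~(H) is the stronger, constant-weight form. After transposition, it is the decision problem for learning a sparse parity from few noiseless examples, see~\cite{KS}. The attacks we know of take time~$M^{\Omega(w)}$ for fixed~$\theta$. The problem is different from noisy sparse linear equations, which sometimes bear the same name.

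Several of our tools have precedents. Lemma~\ref{lem:decouple} is an entropy form of the squaring argument used for linear hashing in~\cite{ADMPT}, and is related to mergers and Kakeya bounds~\cite{DW,DD}. Lemma~\ref{lem:strip} is a non-lazy form of the theorem of~\cite{PS}, and uses their idea of freezing all rows but one. Proposition~\ref{prop:square} uses the inner product extractor of~\cite{CG}, and Lemma~\ref{lem:filter} uses an argument of Flanders~\cite{Fl}.

\section{Preliminaries}

Throughout,~$n$ is large, and the walk starts from the identity unless stated otherwise. Then~$X_t^\top$ has the same law as~$X_t$, so statements about columns also apply to rows. We write~$|x|$ for the Hamming weight and~$\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$.

\subsection*{Weights}
For~$x\neq0$, the weight~$|X_tx|$ is a birth and death chain. From~$j$ it goes up with probability~$\frac{j(n-j)}{n(n-1)}$ and down with probability~$\frac{j(j-1)}{n(n-1)}$. It is reversible with respect to the weights~$\binom nj$. For~$\delta\in(0,1/8]$ and~$1\leq i\leq j$, set
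\[
h_i(j)\;=\;\prod_{l=i}^{j-1}\left(1-\frac{(1-\delta)i}{l}\right),\qquad\text{so that}\qquad \delta\binom ji^{-1}\leq\; h_i(j)\;\leq\;1\,,
\]
and put~$h_i(i-1)=0$. For~$i\leq j\leq\delta^2n-1$, the expected relative change of~$h_i$ in one step is at most
\begin{equation}\label{eq:drift}
\frac{(1-\delta)i}{n}\left(-\frac{n-j}{n-1}+\frac{j}{\delta(n-1)}\right)\;\leq\;-\frac{(1-3\delta)i}{n}\,.
\end{equation}

\begin{lemma}\label{lem:spread}
Let~$1\leq b\leq J\leq\delta^2n$ be integers, let~$Q\subset\Z_2^n$ have dimension~$b$, and let~$t\geq n$. Except with probability
\[
C_\delta\,bJe^{-(1-4\delta)t/n}+5\cdot2^{-J},
\]
every nonzero~$x\in Q$ satisfies~$J/2\leq|X_tx|\leq n-J/2$.
\end{lemma}

\begin{proof}
Let~$|x|=j<J$. The probability that the weight stays below~$J$ until time~$t$ and has minimum~$i$ is at most
\begin{equation}\label{eq:min}
\delta^{-2}\left(1+\frac{2it}{n}\right)\frac{\binom ni\binom ji}{\binom nj}\binom Ji\,e^{-(1-3\delta)it/n}\,.
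\end{equation}
For~$i=j$ this follows from~\eqref{eq:drift}. For~$i<j$, cut the path at its first visit to~$i$ and reverse the first piece, which costs the factor~$\binom ni/\binom nj$. The reversed piece begins with an upward step, of probability at most~$i/n$, and ends at~$j$. Applying~\eqref{eq:drift} to both pieces and summing over the cutting time gives~\eqref{eq:min}.

A vector of~$Q$ is determined by~$b$ suitable coordinates. Hence the number~$N_j$ of vectors of weight~$j$ in~$Q$ is at most~$(eb/j)^j$ if~$j\leq b$, and at most~$2^j$ otherwise. Using $(n/l)^l\leq\binom nl\leq(en/l)^l$, $\binom ji\leq2^j$, $(j/i)^i\leq e^{j-i}$ and~$J\leq n/64$, we get in both cases
\[
N_j\,\frac{\binom ni\binom ji}{\binom nj}\;\leq\;(11b)^i\,2^{i-j}.
\]
So the expected number of nonzero~$x\in Q$ whose weight stays below~$J$ is at most a constant depending on~$\delta$ times $\sum_{i\geq1}(11bJe^{-(1-4\delta)t/n})^i$. This gives the first error term, the lemma being trivial when the ratio of the series exceeds~$1/2$.

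Above~$n-J$, the weight goes down with probability at least~$0.9$. Considering~$3^{|X_sx|}$, we see that it stays there for~$n$ steps with probability at most~$3^J(0.6)^n\leq4^{-J}$. Finally, once the weight is in~$[J,n-J]$, reversibility bounds the probability of finding it outside~$[J/2,n-J/2]$ at any given later time by $2\sum_{l<J/2}\binom nl/\binom nJ\leq4\cdot4^{-J}$. A union bound over~$Q$ finishes the proof.
\end{proof}

\subsection*{Layers and switches}
A \emph{layer} is a stretch of~$\lfloor n/20\rfloor$ steps, generated as follows. For each step, draw a target~$i$, two independent candidate sources~$j,j'\neq i$, and a fair bit that chooses between them. Call the step \emph{clean} if~$i,j,j'$ are distinct and occur in no other triple of the layer. Each step is clean with probability at least~$0.54$. By the bounded differences inequality, there are at least~$n/40$ clean steps except with probability~$e^{-\Omega(n)}$, an event that we absorb in our error terms.

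A layer \emph{with~$m\leq n/40$ switches} is a layer whose first~$m$ clean steps are singled out. Their triples~$(i_s,j_s,j'_s)$ are uniformly distributed disjoint triples. Their bits~$z=(z_s)$ are uniform and independent of all the other data. The product of the steps of the layer is
\begin{equation}\label{eq:layer}
L(z)\;=\;L(0)+\sum_sz_s\,p_sp'_s\,,\qquad p_s=e_{i_s},\quad p'_s=(e_{j_s}+e_{j'_s})^\top.
\end{equation}

\begin{lemma}\label{lem:block}
For every~$\delta\in(0,1/8]$ there is~$K$ with the following property. Let~$R$ and~$R'$ be~$a\times n$ and~$n\times b$ matrices of ranks~$a$ and~$b$, and let~$Kab\leq J\leq\delta^2n$. Let~$Y$ and~$Y'$ be walks of lengths~$t,t'\geq n$, and~$L(z)$ a layer with~$\lfloor n/40\rfloor$ switches, all independent. Then the affine map~$z\mapsto RYL(z)Y'R'$ is onto~$\Z_2^{a\times b}$, except with probability
\[
K\left(aJe^{-(1-4\delta)t/n}+bne^{-(1-4\delta)t'/n}+e^{-J/K}\right).
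\]
\end{lemma}

\begin{proof}
Put~$\beta=\delta^2/3$. By Lemma~\ref{lem:spread}, we may assume that the nonzero vectors in the row space of~$RY$ have weight at least~$J/2$, and that those in the column space of~$Y'R'$ have weight in~$[\beta n,(1-\beta)n]$. If the map is not onto, there is~$A\neq0$ such that $F=(RY)^\top A(Y'R')^\top$ satisfies~$F(i_s,j_s)=F(i_s,j'_s)$ for all~$s$.

Fix~$A\neq0$. The matrix~$F$ has at least~$J/2$ nonzero rows, each of weight in~$[\beta n,(1-\beta)n]$. Consider the first~$\lfloor\beta n/6\rfloor$ switches. Except with probability~$e^{-\Omega_\delta(J)}$, a number~$\Omega_\delta(J)$ of them have their target in a nonzero row. Now reveal the candidate sources in turn. At most~$\beta n/2$ indices are ever used, so each of these switches violates the equality with conditional probability at least~$\beta^2/4$. A union bound over the~$2^{ab}$ matrices~$A$ concludes.
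\end{proof}

\section{Proof of Theorem~\ref{thm:comp}}

Fix an integer~$w'$ and~$\delta\in(0,1/8]$. A \emph{round} consists of a Poisson number of steps, with mean~$n$. In a given round, a row is \emph{idle} if it is never a target. It is \emph{ripe} if it is never a source and is the target of at least~$w'$ steps with idle sources. A step with a ripe target and an idle source commutes with every other step of the round.

\begin{proposition}\label{prop:span}
Run~$m=\lceil(1+12\delta)\log n\rceil$ independent rounds. For each row~$i$ that is ripe in round~$r$, let~$u_{r,i}$ be the image of~$e_i$ under rounds~$r+1,\dots,m$. With probability~$1-o(1)$, the vectors~$u_{r,i}$ span~$\Z_2^n$.
\end{proposition}

\begin{proof}
We first show that there is~$\gamma=\gamma(w')>0$ such that, for every set~$S$ of rows,
\begin{equation}\label{eq:ripe}
\P(\text{no row of~$S$ is ripe in a given round})\;\leq\;e^{-\gamma|S|}.
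\end{equation}
We may assume~$1\leq|S|\leq n/2$. The numbers of steps with given target and source are independent Poisson variables with mean~$1/(n-1)$. Those with target outside~$S$ leave at least~$n/10$ idle rows outside~$S$, except with probability~$e^{-\Omega(n)}$. Those with source in~$S$ determine the set~$S'$ of rows of~$S$ that are never sources, whose size is binomial with parameters~$|S|$ and~$1/e$. The steps with target in~$S$ and source outside~$S$ are independent of both families. Given~$n/10$ idle rows, they make the rows of~$S'$ ripe independently, each with probability at least some~$p=p(w')>0$. The probability in~\eqref{eq:ripe} is thus at most~$e^{-\Omega(n)}+(1-p/e)^{|S|}$, which is enough.

Given~$\alpha\neq0$, apply to it the transposed steps in reverse order. This is a copy of the one-column walk, in which the coordinate of a ripe row does not change during the round. The vector~$\alpha$ is orthogonal to all the~$u_{r,i}$ exactly when, in every round, these coordinates are zero. We then say that~$\alpha$ \emph{survives}. We show that the expected number of survivors is~$o(1)$.

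Let~$K$ be a large integer and~$1\leq i\leq\delta^2n/K^2$. Put $g(j)=h_i(\min(j,K^2i))$ for~$j\geq i$, so that $1\geq g\geq g_*:=\delta(eK^2)^{-i}$. During a round, the weight is dominated by a Yule process run for unit time. Started from at most~$Ki$, this is a sum of at most~$Ki$ independent geometric variables with mean~$e$. By a Chernoff bound, we can therefore choose~$K=K(\gamma,\delta)$ so that, for all~$i$, it reaches~$K^2i$ with probability at most~$\delta e^{-i}g_*$, and so that~$e^{-\gamma Ki}\leq e^{-i}g_*$.

Start a round at weight~$j\geq i$. Consider the expectation of~$g$ at the end of the round, on the event that the vector survives the round and its weight stays at least~$i$. If~$j\geq Ki$, this is at most~$e^{-i}g(j)$ by~\eqref{eq:ripe}. If~$j<Ki$, it is at most $(e^{-(1-3\delta)i}+\delta e^{-i})g(j)$ by~\eqref{eq:drift}. Hence any vector survives~$r$ rounds with weight always at least~$i$ with probability at most
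\begin{equation}\label{eq:survive}
g_*^{-1}e^{-(1-4\delta)ir}.
\end{equation}
Steps are involutions and ripeness does not depend on their order, so the same bound holds in the opposite direction of time.

Steps permute~$\Z_2^n$, and a vector of weight~$i$ changes weight at rate~$i$ per round. So the expected number of vectors that have weight~$i$ at some moment of a given round is at most~$(1+i)\binom ni$. Apply~\eqref{eq:survive} to the rounds before it and to the rounds after it. The expected number of survivors whose minimal weight is~$i$ is then at most
\[
m(1+i)\,n^i\,g_*^{-2}\,e^{-(1-4\delta)i(m-1)}.
\]
Since~$(1-4\delta)m\geq(1+2\delta)\log n$, the sum over~$i\leq\delta^2n/K^2$ is~$O(mn^{-2\delta})$. By~\eqref{eq:ripe}, the remaining survivors contribute at most~$2^n\exp(-\gamma\delta^2nm/K^2)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}(i)]
By the Markov property, we may take $t=\lceil(2+4\kappa+\varepsilon)n\log n\rceil$. Fix a starting state and circuits~$f_n$ of size at most~$n^{c'}$. Choose~$\delta$ small, with~$2\kappa+4\delta<1$, and set
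\[
M=\lceil n^{\kappa+2\delta}\rceil,\qquad\theta=\frac{\kappa+\delta}{\kappa+2\delta},\qquad q=\lceil4/\delta\rceil\,.
\]
Then~$k\leq n^{\kappa+\delta}\leq M^\theta$. Take~$c$ with~$n^{c'+10}\leq M^c$, let~$w$ be given by~(H), and put~$w'=qw$. We keep only the first~$k$ columns of planted XOR instances.

Generate the walk as~$t'$ steps, a layer with~$\lfloor n/40\rfloor$ switches~$z$, then~$t''$ steps and~$m$ rounds, and finally as many steps as are needed to reach~$t$. Here~$m$ is as in Proposition~\ref{prop:span}, and
\[
t'=\left\lceil\frac{1+\kappa+2\delta}{1-4\delta}\,n\log n\right\rceil,\qquad t''=\left\lceil\frac{3\kappa+6\delta}{1-4\delta}\,n\log n\right\rceil.
\]
For small~$\delta$, the rounds end before time~$t$ with probability~$1-o(1)$. When they do not, we replace the output of every test by~$0$. Apply Lemma~\ref{lem:block} with~$J=\lceil KMn^{\kappa+\delta}\rceil$. It shows that, for a fixed round and a fixed set of~$M$ rows, the affine map
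\begin{equation}\label{eq:pool}
z\;\longmapsto\;\text{the values in~$\Z_2^k$ of these rows at the start of the round}
\end{equation}
is onto with probability~$1-O(n^{-\delta})$.

\smallskip
\emph{Batches and pools.} For each round and each ripe row, split the first~$qw$ steps with that target and an idle source into~$q$ \emph{batches} of~$w$ steps. Condition on the targets of the round, on which steps have idle sources, and on the sources that are not idle. This determines the batches, and their sources are then independent uniform idle rows.

If the sources of a batch are distinct, complete them to a uniformly random set of~$M$ idle rows, called its \emph{pool}. Given the pool, the sources form a uniform~$w$-subset of it. Call the batch \emph{usable} if it has a pool for which~\eqref{eq:pool} is onto. This does not depend on~$z$.

Given the past and the above conditioning, the batches of round~$r$ are unusable independently, with a common probability~$\xi_r$. The idle set is exchangeable, is independent of the past, and has at least~$n/4$ elements except with probability~$e^{-\Omega(n)}$. Hence~$\E\,\xi_r=O(n^{-\delta})$, and with probability~$1-o(1)$ all the~$\xi_r$ are at most~$n^{-\delta/2}$. Since~$n^{-q\delta/2}\leq n^{-2}$, with probability~$1-o(1)$ every ripe row of every round has a usable batch.

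\smallskip
\emph{Hybrids.} Number the batches, round after round. For~$0\leq h\leq qmn$, define~$Z_h$ by running the walk with the following change: for each usable batch among the first~$h$, an independent uniform vector of~$\Z_2^k$ is added to its target at the end of the round. Thus~$Z_0=X_t^{(k)}$. By Proposition~\ref{prop:span}, with probability~$1-o(1)$ the added noise makes the matrix exactly uniform in the last hybrid. So~$Z_{qmn}$ is within total variation distance~$o(1)$ of the uniform law on~$\Z_2^{n\times k}$, and hence of equilibrium.

If the advantage of~$f_n$ does not tend to zero, then for infinitely many~$n$ there is~$h$ such that~$f_n$ distinguishes~$Z_{h-1}$ from~$Z_h$ with advantage at least~$n^{-2}$.

\smallskip
\emph{The reduction.} Let~$(A,y)$ be an instance of planted XOR. Sample the trajectory, the pools of the first~$h$ batches and the noise of the first~$h-1$, leaving out only~$z$ and the choice of the sources of batch~$h$ within its pool. If batch~$h$ does not exist or is unusable, the two hybrids coincide, and we output~$0$.

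Otherwise, the values of its pool at the start of its round are a surjective affine function of~$z$, because the earlier noise only translates the map~\eqref{eq:pool}. By Gaussian elimination, choose~$z$ uniformly among the vectors for which these values equal~$A$. Since~$A$ is uniform,~$z$ is uniform and independent of the sampled data, as it should be. Run the process, replacing the~$w$ steps of batch~$h$ by the addition of~$y$ to their target, and apply~$f_n$ to the result.

If~$y$ is planted, this produces~$Z_{h-1}$. If~$y$ is uniform, it produces~$Z_h$. Fixing the random choices, we obtain a circuit of size at most~$M^c$ and advantage at least~$M^{-c}$, contradicting~(H).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}(ii)]
Test whether some row has weight at most~$k/4$. The law~$\pi$ has density at most~$4$ with respect to the uniform law on all matrices. So by Hoeffding's inequality, the test accepts with probability at most~$4ne^{-k/8}\leq4/n$ at equilibrium.

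Write~$t=s+s'$ with~$s,s'\leq(1-\varepsilon/2)n\log n+1$. With probability~$1-o(1)$, some row is not a target in the last~$s'$ steps. Choose one such row at random. Its index is uniform and independent of~$X_s$. Each column of~$X_s$ has expected weight at most~$(1+1/n)^s\leq2n^{1-\varepsilon/2}$, so the chosen row of~$X_t^{(k)}$ has expected weight at most~$2kn^{-\varepsilon/2}$. Markov's inequality concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:protocol}]
There are at most~$2^{nk/2}$ circuits of the stated size. Each agrees on more than three quarters of the inputs with at most one matrix. Running the algorithm and checking its output on~$n$ random inputs is therefore a test that accepts with probability~$o(1)$ at equilibrium. Since~$2+4\kappa<4$, the same holds for~$X_t^{(k)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}

Put~$\ell=\lceil\log^2n\rceil$. The notation~$\tO$ hides absolute powers of~$\log n$, and \emph{negligible} means at most~$e^{-\Omega(\ell)}$. A random vector is \emph{flat} if its law is at negligible total variation distance from the uniform law. In polynomial dimension, this is equivalent to its entropy~$H$, measured in bits, being within a negligible amount of the dimension.

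For~$d\geq n^2/\log^{C_0}n$, the theorem follows from the bound of~\cite{BH} recalled above. Adding functionals if necessary, we may thus assume
\[
n\;\leq\;d\;\leq\;n^2/\log^{C_0}n\,,
\]
with~$C_0$ so large that all the quantities~$\tO(\sqrt d)$ below are~$o(n)$. We prove that~$\Lambda(X_t)$ is flat for some~$t=\tO(d)$. Every class of maps that we consider is stable under $\Lambda\mapsto\Lambda(\,\cdot\,x)$ for~$x\in\Omega$. So flatness extends to all starting states and all later times. Averaging over the starting state, it also holds under~$\pi$, which gives the theorem.

We treat square blocks first, then functionals of few rows, and finally general~$\Lambda$. Matrices named~$R$ and~$R'$ always have full rank. By Lemmas~\ref{lem:spread} and~\ref{lem:block} with~$\delta=1/8$, there is~$c_0\in(0,1/260)$ such that, for~$t\geq3n\ell$:
\begin{itemize}
\item[(F1)] if~$\dim Q\leq c_0n$, then outside a negligible event all nonzero vectors of~$X_tQ$ have weight in~$[n/130,n-n/130]$;
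\item[(F2)] an~$a\times b$ block~$RX_tR'$ is flat if~$ab\leq c_0n$.
\end{itemize}

\begin{lemma}\label{lem:strip}
If~$R'$ is~$n\times r$ with~$r\leq c_0n$, then~$X_tR'$ is flat after~$\tO(nr)$ steps.
\end{lemma}

\begin{proof}
Let~$D_t=nr-H(X_tR')$, and let~$D_{t,i}$ be~$r$ minus the conditional entropy of row~$i$ given the other rows. By the chain rule,~$D_t\leq\sum_iD_{t,i}$.

A step with target~$i$ convolves row~$i$ with the empirical law of the other rows. For~$t\geq3n\ell$, by~(F1), the nontrivial Fourier coefficients of this law are bounded away from~$\pm1$ outside a negligible event. The square of the convolution kernel then has spectral gap~$\Omega(1)$, and hence logarithmic Sobolev constant~$O(r)$ by~\cite[Corollary~A.4]{DSC2}. A symmetric kernel whose square has logarithmic Sobolev constant~$\Gamma$ contracts relative entropy by the factor~$1-1/\Gamma$, see~\cite{Mi}. By convexity,
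\[
D_{t+1}\;\leq\;D_t-\frac{c}{nr}\sum_iD_{t,i}+\eta\;\leq\;\left(1-\frac c{nr}\right)D_t+\eta\,,
\]
with~$c>0$ absolute and~$\eta$ negligible. Iterate this~$nr\ell$ times.
\end{proof}

\subsection*{An entropy inequality}

\begin{lemma}\label{lem:decouple}
Let~$\varphi\colon\Z_2^D\to\Z_2^{D'}$ be a linear surjection, let~$Z$ be a random element of~$\Z_2^D$, and let $\cH_0\subset\dots\subset\cH_\ell$ be~$\sigma$-fields. Suppose that for each~$1\leq j\leq\ell$ there is an~$\cH_j$-measurable~$W_j$ such that~$\varphi(W_j)$ is~$\cH_{j-1}$-measurable and
\[
H(Z+W_j\mid\cH_{j-1})=H(Z\mid\cH_{j-1})\,,\qquad H(W_j\mid\cH_{j-1})\geq D-D'-\eta\,.
\]
If~$H(\varphi(Z)\mid\cH_\ell)\geq D'-\eta'$, then $H(Z\mid\cH_0)\geq D-2^{-\ell}D-\eta-\eta'$.
\end{lemma}

\begin{proof}
Let~$\Delta_j=D-H(Z\mid\cH_j)$. Consider the entropy of the pair~$(Z,Z+W_j)$ given~$\cH_{j-1}$. The second coordinate determines~$\varphi(Z)$, so this entropy is at most $2(D-\Delta_{j-1})-D'+\eta'$. It is also at least
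\[
H(W_j\mid\cH_{j-1})+H(Z\mid\cH_j)\;\geq\;2D-D'-\eta-\Delta_j\,.
\]
Thus~$2\Delta_{j-1}\leq\Delta_j+\eta+\eta'$. Iterate, starting from~$\Delta_\ell\leq D$.
\end{proof}

The following special case will be used twice. Write the walk as~$YL(z)Y'$, where the layer has~$\ell$ groups of~$b$ switches. Let~$F_j$ be the~$n\times b$ matrix with columns~$Yp_s$, and~$F'_j$ the~$b\times n$ matrix with rows~$p'_sY'$, for~$s$ in group~$j$. Then, for any linear map~$\Lambda$,
\begin{equation}\label{eq:merge}
\big(\Lambda(F_jF'_j)\big)_{j\leq\ell}\ \text{is flat}\quad\Longrightarrow\quad\Lambda(YL(z)Y')\ \text{is flat}.
\end{equation}
Indeed, by~\eqref{eq:layer}, flipping the bits of group~$j$ adds~$W_j=\Lambda(F_jF'_j)$ to~$\Lambda(YL(z)Y')$. This flip preserves the underlying probability measure and fixes all the~$W_i$. So Lemma~\ref{lem:decouple} applies with~$D'=0$ and~$\cH_j=\sigma(W_1,\dots,W_j)$.

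\subsection*{Switches in many layers}

\begin{lemma}\label{lem:many}
Let~$M=o(n)$, and let~$Q_1\supset\dots\supset Q_M$ be subspaces of~$\Z_2^n$ taking~$O(\log n)$ distinct values. For some $t=\tO(n+M^2+\sum_s\dim Q_s)$, we can write, outside a negligible event,
\[
X_t\;=\;B+UG(z)V,\qquad G(z)=\diag(z)\sum_{r\geq0}\big(N\diag(z)\big)^r.
\]
Here~$U$ is~$n\times M$ of rank~$M$, $N$ is~$M\times M$ and strictly lower triangular,~$V$ is~$M\times n$ with rows~$v_s$, and~$z\in\Z_2^M$ is uniform and independent of~$(B,U,N,V)$. Moreover:
\begin{enumerate}
\item[(a)] The functionals~$v_s|_{Q_s}$ are uniform and independent, and are independent of~$N$.
\item[(b)] Column~$s$ of~$UG(z)$ is~$z_su_s(z)$, where~$u_s(z)$ involves only the bits~$z_{s+1},\dots,z_M$. If~$R$ has at most~$M/\ell$ rows, then outside a negligible event, for every nonzero row vector~$a$, at least~$M/300$ of the numbers~$aRu_s(z)$ equal~$1$.
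\end{enumerate}
\end{lemma}

\begin{proof}
We place~$M$ switches, in chronological order, in successive layers. Before each layer and after the last one we run a \emph{pause} of at least~$3n\ell$ ordinary steps.

The~$r$ switches with~$\dim Q_s>c_0n/2$, if there are any, share the first layer, and the pause before it is long enough for Lemma~\ref{lem:strip}. Note that $nr=O(\sum_s\dim Q_s)$. Every other layer carries switches with a common subspace~$Q$. It has~$\lfloor c_0n/(\dim Q+M)\rfloor\geq1$ of them, except that the last layer for each~$Q$ may have fewer. The total length is as claimed.

Consider the trajectory with all switches set to~$0$, and let~$B$ be its endpoint. Let column~$s$ of~$U$ be the image of~$p_s$ under the later steps, and let~$v_s$ be~$p'_s$ times the product of the earlier steps. For~$s'<s$, let~$N_{ss'}=p'_sTp_{s'}$, where~$T$ is the product of the steps in between. Expanding the product of all steps in the variables~$z_s$ gives the formula for~$X_t$.

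Let~$Q_*$ be the largest~$Q_s$ of dimension at most~$c_0n/2$, or~$0$ if there is none. We claim that the current images of a basis of~$Q_*$ and of the vectors~$p_s$ already met remain linearly independent. They span a space of dimension at most~$c_0n$. After the next pause, by~(F1), its nonzero vectors have weight at least~$n/130$. The new vectors~$p_s$ span only vectors of weight at most~$c_0n$, and are fixed by their layer. This proves the claim by induction, outside a negligible event. In particular,~$U$ has rank~$M$.

For the switches of one layer, the restrictions~$v_s|_{Q_s}$ and the entries~$N_{ss'}$ with~$s'$ in earlier layers form a block~$RYR'$. Here~$Y$ is the preceding pause, the rows of~$R$ are the~$p'_s$, and the columns of~$R'$ are independent images as in the claim. Given the past, this block is flat by~(F2). For the exceptional first layer, use the transpose of Lemma~\ref{lem:strip} instead. Entries of~$N$ within a layer vanish. So~(a) holds after changing~$V$ on a negligible event, without reference to~$z$.

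For~(b),~$u_s(z)$ is the image of~$p_s$ under the later steps of the actual trajectory. Reveal that trajectory backwards. At each layer, by~(F1), the product of~$aR$ with the later steps has weight at least~$n/130$ for all~$a\neq0$. The targets of the switches in the layer are a uniform sample of at most~$c_0n$ distinct rows. So each~$aRu_s(z)$ equals~$1$ with conditional probability at least~$1/260$. A Chernoff bound and a union bound over~$a$ conclude.
\end{proof}

\subsection*{Square blocks}

\begin{lemma}\label{lem:dense}
Let~$\sqrt n\leq m=\tO(\sqrt d)$ and~$b=32\ell^2m$. For some~$t=\tO(d)$, every~$m\times\ell b$ block~$F=RX_tR'$ has the following property. There is an event~$\mathcal G$ with negligible complement such that, for all~$r$, all~$r\times m$ matrices~$\alpha$ of rank~$r$, and all~$y$,
\[
\P(\alpha F=y,\ \mathcal G)\;\leq\;2^{-r\ell b+rb/8}.
\]
\end{lemma}

\begin{proof}
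Put~$M=\ell^2m$, so that~$b/8=4M$. Let~$S_\alpha$ be the set of~$y$ with $\P(\alpha F=y)>2^{-r\ell b+4Mr}$. It has density at most~$2^{-4Mr}$. It suffices to show that the event that~$\alpha F\in S_\alpha$ for some~$\alpha$ is negligible.

Apply Lemma~\ref{lem:many} with every~$Q_s$ equal to the column space of~$R'$. This gives $F=B'+\Gamma(z)V'$, where~$\Gamma(z)=RUG(z)$ and~$V'=VR'$ is a uniform~$M\times\ell b$ matrix. Call a family of pairs~$(\alpha_i,\gamma_i)$ \emph{heavy} if the rows of all the~$\gamma_i$ are linearly independent in~$\Z_2^M$, and $\alpha_iB'+\gamma_iV'\in S_{\alpha_i}$ for every~$i$.

For a deterministic value of~$B'$, a given family with~$D$ rows in total is heavy with probability at most~$2^{-4MD}$. The number of choices of~$B'$ and of the family is at most $2^{m\ell b+D+D(m+M)}$, which is at most~$2^{3MD}$ if~$D\geq32\ell m$. So, outside a negligible event, the rows of the~$\gamma_i$ in a maximal heavy family span a space~$\cB$ of dimension less than~$32\ell m$. We choose this family as a function of~$(B',V')$, so that~$\cB$ is independent of~$z$.

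If~$\alpha F\in S_\alpha$, then by maximality the rows of~$\alpha\Gamma(z)$ are dependent modulo~$\cB$. Hence~$a\Gamma(z)\in\cB$ for some~$a\neq0$. Condition on everything but~$z$, fix~$a$ and~$y\in\cB$, and reveal~$z_M,z_{M-1},\dots$ in turn. Whenever~$aRu_s(z)=1$, the equation~$a\Gamma(z)=y$ prescribes the bit~$z_s$. By Lemma~\ref{lem:many}(b), the probability that~$a\Gamma(z)\in\cB$ for some~$a\neq0$ is therefore at most~$2^{m+32\ell m-M/300}$ plus a negligible term.
\end{proof}

\begin{proposition}\label{prop:square}
If~$m=\tO(\sqrt d)$, every~$m\times m$ block~$RX_tR'$ is flat after~$\tO(d)$ steps.
\end{proposition}

\begin{proof}
We may assume~$m\geq\sqrt n$. Use~\eqref{eq:merge} with~$b=32\ell^2m$. Given the layer, the matrices
\[
F=(RF_1,\dots,RF_\ell)\qquad\text{and}\qquad\big((F'_1R')^\top,\dots,(F'_\ell R')^\top\big)
\]
are independent, and both satisfy Lemma~\ref{lem:dense}. Restrict their laws to the corresponding events~$\mathcal G$. We bound the Fourier coefficient of~$(RF_jF'_jR')_j$ at a nonzero tuple~$(A_j)_j$.

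Write~$A_j=\alpha_j^\top\beta_j$, where~$\alpha_j$ and~$\beta_j$ have~$r_j=\operatorname{rank}A_j$ rows. Then $\sum_j\langle A_j,RF_jF'_jR'\rangle$ is the inner product of the independent vectors~$(\alpha_jRF_j)_j$ and~$(\beta_j(F'_jR')^\top)_j$, of length~$L=b\sum_jr_j$. The first is a surjective linear image of~$\alpha F$, where the rows of~$\alpha$ are a basis of the span of the rows of all the~$\alpha_j$. So its atoms have mass at most~$2^{-7L/8}$. The same holds for the second vector.

The Hadamard matrix has norm~$2^{L/2}$, so the Fourier coefficient is at most~$2^{-3L/8}$ in absolute value. There are at most~$2^{2mr}$ matrices of rank~$r$. The sum over nonzero tuples is thus at most
\[
\Big(\sum_{r\geq0}2^{r(2m-3b/8)}\Big)^\ell-1\,,
\]
which is negligible. This verifies the hypothesis of~\eqref{eq:merge}.
\end{proof}

\subsection*{Functionals of few rows}
If~$\cA$ is a space of~$m\times n$ matrices and~$Q\subset\Z_2^n$ is a subspace, let~$\cA(Q)$ be the space of those~$A\in\cA$ whose rows all lie in~$Q$.

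\begin{lemma}\label{lem:filter}
Let~$m\leq n$, let~$\cA=\cA(Q)$, and let~$\rho\geq1$ be an integer. There is~$Q'\subset Q$ with~$\dim Q'\leq(\dim\cA)/\rho$ such that the following holds. Let~$\Gamma$ be a uniform~$m\times\rho\ell^2$ matrix, and let the~$\rho\ell^2$ rows of~$V$ be independent uniform functionals on~$Q$, independent of~$\Gamma$. Then the restriction to~$\cA(Q')$ of the functional
\[
A\;\longmapsto\;\langle A,\Gamma V\rangle
\]
is determined by~$\Gamma$ and~$V|_{Q'}$. Given these data, and outside a negligible event, the functional is uniform among the extensions of this restriction to~$\cA$.
\end{lemma}

\begin{proof}
Choose~$Q'\subset Q$ to maximize~$\dim\cA(Q')-\rho\dim Q'$. Comparison with~$0$ gives the bound on~$\dim Q'$. Since $\langle A,\Gamma V\rangle=\langle\Gamma^\top A,V\rangle$, it suffices to show that, outside a negligible event, the map~$A\mapsto\Gamma^\top A$, with rows taken modulo~$Q'$, is injective on~$\cA/\cA(Q')$.

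Let~$\cB$ be a subspace of~$\cA/\cA(Q')$. For~$u\in\Z_2^m$, let~$f_u\colon\cB\to Q/Q'$ send~$A$ to~$u^\top A$, and let~$r$ be the largest rank of these maps. With~$h=\lceil\log_2(n+1)\rceil$, we claim that
\begin{equation}\label{eq:rank}
\dim\cB\;\leq\;2\rho hr\,.
\end{equation}

Extend scalars to the field with~$2^h$ elements, and take~$u$ over that field with~$f_u$ of maximal rank. For every~$u'$ we have $f_{u'}(\ker f_u)\subset\operatorname{im}f_u$. Otherwise, in suitable bases, some minor of~$f_u+xf_{u'}$ of order~$\operatorname{rank}f_u+1$ would have a nonzero linear term in~$x$. Its degree is at most~$n<2^h$, so it would be nonzero for some~$x$, contradicting maximality.

Let~$u_1,\dots,u_h\in\Z_2^m$ be the coordinates of~$u$ in a basis of the field. The space~$\cB'=\bigcap_i\ker f_{u_i}$ has codimension at most~$hr$ in~$\cB$. By the inclusion above, the rows of its elements lie in~$\sum_i\operatorname{im}f_{u_i}$, which has dimension at most~$hr$. The choice of~$Q'$ now gives~$\dim\cB'\leq\rho hr$, and~\eqref{eq:rank} follows.

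Since~$f_{u_0}=f_u+f_{u+u_0}$, the map~$f_u$ has expected rank at least~$r/2$ for uniform~$u\in\Z_2^m$. Reveal the columns of~$\Gamma$ one at a time, and apply~\eqref{eq:rank} to the current kernel. Each column multiplies its expected dimension by at most~$1-1/(4\rho h)$. The final expected dimension is at most~$n^2e^{-\ell^2/(4h)}$, which is negligible.
\end{proof}

\begin{proposition}\label{prop:rows}
Let~$R$ be~$m\times n$ with~$m=\tO(\sqrt d)$, and let~$\cA$ be a space of~$m\times n$ matrices of dimension~$\tO(d)$. After~$\tO(d)$ steps, the functional~$A\mapsto\langle A,RX_t\rangle$ on~$\cA$ is flat.
\end{proposition}

\begin{proof}
Start from~$Q^0=\Z_2^n$, and write~$\cA^\sigma=\cA(Q^\sigma)$. As long as~$Q^\sigma\neq0$, obtain~$Q^{\sigma+1}$ by applying Lemma~\ref{lem:filter} to~$\cA^\sigma$ with
\[
\rho_\sigma\;=\;\left\lfloor\frac{2\dim\cA^\sigma}{\dim Q^\sigma}\right\rfloor+1\;\leq\;2m+1\,.
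\]
The dimension is at least halved each time, so~$Q^S=0$ for some~$S=O(\log n)$.

Apply Lemma~\ref{lem:many} with switches arranged in levels~$\sigma=0,\dots,S-1$. Level~$\sigma$ consists of~$\ell$ groups of~$\rho_\sigma\ell^2$ switches, all with subspace~$Q^\sigma$. Then~$M=\tO(\sqrt d)$ and~$\sum_s\dim Q_s=\tO(d)$. Follow this by an independent walk~$Y$ of length~$\tO(d)$. By Proposition~\ref{prop:square}, the matrix~$\Gamma_0=RYU$ is flat given everything earlier.

After a change on a negligible event, the functional to be studied is therefore
\[
Z\colon A\;\longmapsto\;\big\langle A,\,B'+\Gamma_0G(z)V\big\rangle\,.
\]
Here~$z$ is uniform and independent of the rest. The matrices~$N,\Gamma_0$ and the restrictions~$v_s|_{Q_s}$ are independent, and all of them but~$N$ are uniform. We assume nothing about the dependence of~$B'$ on them.

Let~$Z^\sigma$ be the restriction of~$Z$ to~$\cA^\sigma$. Let~$\cF^\sigma$ be generated by~$z,N,\Gamma_0$ and the~$v_s|_{Q_s}$ of levels less than~$\sigma$, and set
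\[
\eta_\sigma\;=\;\dim\cA^\sigma-H(Z^\sigma\mid\cF^\sigma)\,.
\]
We have~$\eta_S=0$. It suffices to show that~$\eta_\sigma$ exceeds~$\eta_{\sigma+1}$ by at most a negligible amount.

We apply Lemma~\ref{lem:decouple} to~$Z^\sigma$, with~$\varphi$ the restriction to~$\cA^{\sigma+1}$. Let~$\cH_j$ be generated by~$\cF^\sigma$, the restrictions to~$Q^{\sigma+1}$ of all the~$v_s$ of level~$\sigma$, and the restrictions to~$Q^\sigma$ of those in its first~$j$ groups. Thus~$\cH_0\supset\cF^\sigma$ and~$\cH_\ell=\cF^{\sigma+1}$.

Let~$z'$ be~$z$ with the bits of group~$j$ flipped. The flip preserves the probability measure and the~$\sigma$-field~$\cH_{j-1}$, so it preserves conditional entropy given~$\cH_{j-1}$. It adds to~$Z^\sigma$ the functional
\[
W_j\colon A\;\longmapsto\;\big\langle A,\,\Gamma_0\big(G(z)+G(z')\big)V\big\rangle\,.
\]
Column~$s$ of~$G(z)$ involves only the bits~$z_s,\dots,z_M$. So the columns of~$G(z)+G(z')$ after group~$j$ vanish. Consequently~$W_j$ is~$\cH_j$-measurable, and~$\varphi(W_j)$ is~$\cH_0$-measurable.

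The columns in group~$j$ are linearly independent, because the corresponding diagonal block is triangular with ones on the diagonal. Their product with~$\Gamma_0$ is therefore a uniform~$m\times\rho_\sigma\ell^2$ matrix, and it is~$\cH_0$-measurable. The contribution of the earlier switches to~$W_j$ is~$\cH_{j-1}$-measurable. By Lemma~\ref{lem:filter}, the entropy~$H(W_j\mid\cH_{j-1})$ is thus within a negligible amount of~$\dim\cA^\sigma-\dim\cA^{\sigma+1}$. Lemma~\ref{lem:decouple}, with~$\eta'=\eta_{\sigma+1}$, gives the required bound.
\end{proof}

\subsection*{General functionals}

\begin{proof}[End of the proof of Theorem~\ref{thm:linear}]
Identify~$\Lambda(X)$ with the functional~$A\mapsto\langle A,X\rangle$ on a space~$\cA$ of dimension~$d$. Let~$\rho=\lceil\sqrt d\rceil$ and~$b=\rho\ell^2$.

First let~$F$ and~$F'$ be independent uniform matrices of sizes~$n\times b$ and~$b\times n$. We claim that~$\Lambda(FF')$ is flat. Take~$Q'$ from Lemma~\ref{lem:filter}, with~$Q=\Z_2^n$. Since~$\dim Q'\leq b-\ell$, the matrix~$F'$ is injective on~$Q'$ outside a negligible event. Then~$A\mapsto AF'^\top$ is injective on~$\cA(Q')$. As~$F$ is uniform, the functional $A\mapsto\langle A,FF'\rangle=\langle AF'^\top,F\rangle$ is flat on~$\cA(Q')$. Lemma~\ref{lem:filter} extends this to~$\cA$.

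Now consider the tuple~$(\Lambda(F_jF'_j))_{j\leq\ell}$ in~\eqref{eq:merge}, with~$Y$ and~$Y'$ of length~$\tO(d)$. Given the layer and~$Y'$, it is a linear function, of rank at most~$\ell d$, of the~$\ell b=\tO(\sqrt d)$ columns of~$Y$ that make up~$F_1,\dots,F_\ell$. By the transpose of Proposition~\ref{prop:rows}, replacing these columns by uniform ones changes its law negligibly. Conditioning on the new columns and applying Proposition~\ref{prop:rows} to~$Y'$, we may likewise replace~$F'_1,\dots,F'_\ell$ by uniform matrices. The resulting tuple is flat by the claim, and~\eqref{eq:merge} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wide}]
Follow the proof of Theorem~\ref{thm:comp}(i), now choosing~$\delta$ with~$\kappa+2\delta<1$ and~$2\delta<\varepsilon$. Replace the part before the rounds by~$\tO(n+Mk)$ steps, and call every batch that has a pool usable. The analysis of the last hybrid is unchanged.

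Condition on all the data after this initial stretch. The values of the pool of batch~$h$ are then a translate of an~$M\times k$ block of the initial stretch, so they are flat by Theorem~\ref{thm:linear}. Given an instance~$(A,y)$, let the advice be all the data of the reduction, apart from the sources of batch~$h$, sampled conditionally on the values of the pool being~$A$. This advice depends only on~$A$ and on independent randomness, which can be fixed. It lets us simulate the two hybrids with negligible error, and~(H$^+$) concludes.
\end{proof}

\end{document}
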